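# A short proof that the Liouville energy on a two-sphere is bounded below

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Zhu proved by blow-up analysis, without the uniformization theorem or Onofri's inequality, that the Liouville energy on a topological two-sphere is bounded below among conformal metrics of fixed area. We give a one-page proof under the same restrictions. One completes a square and then estimates a symmetric double integral on the half of its domain where $u(y)\le u(x)$. The only inputs are the Gauss–Bonnet formula, the quadratic area growth of balls, and the logarithmic singularity of the Green function.

## 1. Introduction

Let $(M,g)$ be a smooth closed connected surface with scalar curvature $R_g=2K_g$. Integrals, gradients, areas $|\cdot|$ and the distance $d$ refer to $g$. The Liouville energy of a conformal metric $g_1=e^ug$ is

$$L_g(g_1)=\int_M\big(|\nabla u|^2+2R_g\,u\big).$$

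**Theorem 1** (Chen–Zhu [5, Theorem 1.1]). *Let $(M,g)$ be a topological two-sphere of area $4\pi$. There is a constant $C_{\rm low}$, depending only on $g$, such that $L_g(g_1)\ge C_{\rm low}$ for every conformal metric $g_1$ of area $4\pi$.*

As in [5], the metric $g$ is smooth, so its curvature is bounded. We prove the following more general form, which takes no extra work.

**Theorem 2.** *Let $(M,g)$ be any closed connected surface, and let $Q\in C^\infty(M)$ satisfy $\int_M Q=8\pi$. There is a constant $C=C(g,Q)$ such that*

$$\int_M\big(|\nabla u|^2+2Qu\big)\ \ge\ 16\pi\log\int_M e^u\;-\;C\qquad\text{for all }u\in H^1(M).\tag{1}$$

On a topological sphere, $\int_M R_g=8\pi$ by Gauss–Bonnet. Theorem 1 is therefore the case $Q=R_g$, with $C_{\rm low}=16\pi\log(4\pi)-C$.

### Known proofs

Theorem 1, with the best constant, follows from uniformization and the Moser–Onofri inequality [12, 14]; see [15]. That argument is circular if the bound is to be used to prove uniformization by the Calabi flow, so Chen [4] asked for a direct proof. Three routes that avoid uniformization are available.

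1. **Blow-up analysis.** Chen and Zhu [5], following Ding, Jost, Li and Wang [6], start from a sharp local inequality and minimize subcritical functionals. They then study the blow-up of the minimizers, using the Brezis–Merle estimate, the classification of entire solutions of Liouville's equation, and a neck estimate.

2. **The sharp Moser–Trudinger inequality on $(M,g)$.** This bounds $\int e^{4\pi u^2}$ when $\int u=0$ and $\int|\nabla u|^2\le1$. It implies (1) after $u$ is shifted by a fixed function. Fontana [8] proved it by Adams' rearrangement method, Y. Li [10] by a concentration argument, and Bronstein [2] by isoperimetric comparison, symmetrization and the sharp inequality on the hyperbolic plane.

3. **Duality.** Inequality (1) is dual to the logarithmic Hardy–Littlewood–Sobolev (log-HLS) inequality with its critical coefficient. Carlen and Loss [3] and Beckner [1] proved log-HLS in sharp form on $\mathbb R^n$ and $S^n$; see [9] for a rearrangement-free proof and [7] for a survey. Okikiolu [13, Proposition 2.9 and Theorem 3] transfers that theorem to closed manifolds by polarization and a partition of unity, and then dualizes. See also Shafrir and Wolansky [16].

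The last two routes are short once the sharp inequality is quoted, but that inequality contains the difficulty.

### What is new

The statements above are known; the contribution is the proof. We keep the duality step of route 3, which is due to [1, 3] and amounts to completing a square. We replace both the sharp log-HLS theorem and its transfer to $M$ by Lemma 3 below. This lemma proves log-HLS with the critical coefficient directly on $M$, in a few lines of calculus. To my knowledge this argument is new.

The resulting proof uses no rearrangement, isoperimetric inequality, conformal coordinates, subcritical approximation, minimizer or nonlinear equation. It assumes no exponential integrability theorem, not even Trudinger's. Like the proof in [5], it does not give the best additive constant.

## 2. The proof

For a function $\rho$ with mean value $\bar\rho$, let $\mathcal G\rho$ be the solution of $-\Delta\phi=\rho-\bar\rho$ with mean zero. The operator $\mathcal G$ is symmetric, and $\mathcal G\rho(x)=\int_M G(x,y)\rho(y)\,dy$, where $G$ is the Green function. We use two textbook facts: there are constants $\Lambda$ and $A$, depending only on $g$, such that

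$$|B(x,r)|\le\Lambda r^2\qquad(x\in M,\ r>0),\tag{2}$$

$$G(x,y)\le-\frac1{2\pi}\log d(x,y)+A\qquad(x\ne y).\tag{3}$$

Their proofs are recalled in the appendix.

**Lemma 3.** *If $f$ is a positive continuous function on $M$ with $\int_M f=1$, then*

$$\iint_{M\times M} f(x)f(y)\,\log\frac1{f(x)f(y)\,d(x,y)^4}\;dx\,dy\ \le\ 2\pi\Lambda .\tag{4}$$

*Proof.* The integrand is at most

$$F(x,y)=f(x)f(y)\,\log\Big(1+\frac1{f(x)f(y)\,d(x,y)^4}\Big).$$

Since $F$ is symmetric and nonnegative, $\iint F\le2\iint_{\{f(y)\le f(x)\}}F$.

Fix $x$ and put $a=f(x)$. For $c>0$ the function $s\mapsto s\log(1+c/s)$ is increasing, because its derivative is $\log(1+z)-\frac z{1+z}>0$, where $z=c/s$. Hence, if $f(y)\le a$,

$$F(x,y)\le a^2\,\Phi\big(a\,d(x,y)^2\big),\qquad\text{where }\Phi(t)=\log(1+t^{-2}).$$

The function $\Phi$ is a decreasing bijection of $(0,\infty)$, and

$$\int_0^\infty\Phi^{-1}=\int_0^\infty\Phi=\Big[\,t\,\Phi(t)+2\arctan t\,\Big]_0^\infty=\pi .$$

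The set $\{y:\Phi(a\,d(x,y)^2)>s\}$ is the ball about $x$ of radius $(\Phi^{-1}(s)/a)^{1/2}$. So the layer-cake formula and (2) give

$$\int_{\{y:\,f(y)\le a\}}F(x,y)\,dy\ \le\ a^2\int_0^\infty\frac{\Lambda\,\Phi^{-1}(s)}{a}\,ds\ =\ \pi\Lambda f(x).$$

Integrating in $x$ gives $\iint F\le 2\pi\Lambda$. ∎

*Proof of Theorem 2.* By density and Fatou's lemma, we may assume that $u$ is smooth. Adding a constant $c$ to $u$ adds $16\pi c$ to both sides of (1), so we may also assume that $f=e^u$ has integral $1$.

The function $\rho=8\pi f-Q$ has integral zero, so $\phi=\mathcal G\rho$ solves $-\Delta\phi=\rho$. Therefore

$$0\le\int_M|\nabla(u-\phi)|^2=\int_M|\nabla u|^2-2\int_M\rho\,u+\int_M\rho\,\mathcal G\rho .$$

Since $u=\log f$, this says that

$$\int_M\big(|\nabla u|^2+2Qu\big)\ \ge\ 16\pi\int_M f\log f-\int_M\rho\,\mathcal G\rho .\tag{5}$$

Let $\psi=\mathcal GQ$, a smooth function independent of $u$. By the symmetry of $\mathcal G$ and (3),

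$$
\begin{aligned}
\int_M\rho\,\mathcal G\rho&=64\pi^2\int_M f\,\mathcal Gf-16\pi\int_M f\psi+\int_M Q\psi\\
&\le-32\pi\iint f(x)f(y)\log d(x,y)\,dx\,dy+C_1,
\end{aligned}\tag{6}
$$

where $C_1=64\pi^2A-16\pi\min\psi+\int_M Q\psi$.

Because $\int f=1$, we have $2\int f\log f=\iint f(x)f(y)\log\big(f(x)f(y)\big)\,dx\,dy$. Thus (5), (6) and Lemma 3 give

$$
\begin{aligned}
\int_M\big(|\nabla u|^2+2Qu\big)&\ge 8\pi\iint f(x)f(y)\log\big(f(x)f(y)\,d(x,y)^4\big)\,dx\,dy-C_1\\
&\ge-16\pi^2\Lambda-C_1 .
\end{aligned}
$$

This is (1) with $C=16\pi^2\Lambda+C_1$. Theorems 2 and 1 are proved. ∎

## 3. Remarks

**Why no $\varepsilon$ is lost.** If one bounds $\int f\,\mathcal Gf$ by $\sup\mathcal Gf$, and then bounds the supremum by the entropy $\int f\log f$, one necessarily misses the critical coefficient [13, Lemma 2.2 and the remark after it]. In Lemma 3, each pair of points is instead charged to the point where the density is larger. Seen from that point $x$, the relevant density is at most $f(x)$, and the estimate takes place at the single scale $f(x)^{-1/2}$. Splitting a double integral by comparing levels is a classical device. A related splitting appears in the proof of the non-sharp HLS inequality in [11, §4.3].

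**Other surfaces.** Taking $Q=8\pi/|M|$ in Theorem 2 gives, on every closed connected surface, the logarithmic Moser–Trudinger inequality with its critical coefficient:

$$\log\int_M e^{u-\bar u}\le\frac1{16\pi}\int_M|\nabla u|^2+C'.$$

**Non-smooth background metrics.** Theorem 1 extends to metrics $g=e^wg_0$ of bounded curvature, where $g_0$ is any smooth metric on the sphere and $w$ is only in $H^2(M)$. Indeed, integration by parts gives $L_g(e^ug)=L_{g_0}(e^{u+w}g_0)-L_{g_0}(e^wg_0)$. Theorem 2 bounds the first term, and the second does not depend on $u$.

## Appendix: the standard facts (2) and (3)

Fix $r_0>0$ smaller than the injectivity radius. In geodesic polar coordinates about $x$, the area element is $r(1+O(r^2))\,dr\,d\theta$, and $\Delta r=1/r+O(r)$. Both estimates are uniform in $x\in M$ and $r\le r_0$. The first gives (2) for $r\le r_0$. For $r>r_0$, use $|B(x,r)|\le|M|\,r^2/r_0^2$.

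For (3), let $\chi$ be a smooth cutoff equal to $1$ near $0$ and supported in $[0,r_0)$. Put

$$H_x=-\frac1{2\pi}\chi(r)\log r,\qquad r=d(x,\cdot).$$

Since $\Delta\log r=-r^{-2}+r^{-1}\Delta r=O(1)$, the function $k_x=\Delta H_x$ on $M\setminus\{x\}$ is bounded uniformly in $x$. Green's formula outside a shrinking disc about $x$ gives, for smooth $\phi$,

$$\phi(x)=\int_M H_x\,(-\Delta\phi)+\int_M k_x\,\phi .$$

Taking $\phi=\mathcal G\rho$ and using the symmetry of $\mathcal G$, we obtain

$$G(x,\cdot)=H_x-\overline{H_x}+\mathcal Gk_x .$$

By the basic linear elliptic estimate, $\mathcal G$ is bounded from $L^2(M)$ to $H^2(M)\subset C^0(M)$. So $\mathcal Gk_x$ is bounded uniformly in $x$. The same is true of $\overline{H_x}$ and of $H_x+\frac1{2\pi}\log r$. This proves (3).
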